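\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\CC{{\mathbb C}}
\def\AA{{\mathbb A}}
\def\PP{{\mathbb P}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cV{\mathcal{V}}
\def\cX{\mathcal{X}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{\'Etale lifts of local embeddings and integral Chow groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A.~M.~Musta\c{t}\v{a} and A.~Musta\c{t}\v{a} showed that, under certain conditions, a proper local embedding $Y\to X$ of Deligne--Mumford stacks splits into closed embeddings over an \'etale, universally closed cover, from which the rational Chow groups of $X$ are recovered by a weighted push-forward. We prove an integral form of this theorem, without their conditions. If the fibres have at most $n$ points, the weighted push-forward can be defined with denominator $n!$, and in general no splitting cover does better. The denominators disappear in equivariant Chow groups. If $X_N$ is the cover on which the branches of $Y$ carry distinct labels from $1,\dots,N$, then $A^k_{S_N}(X)\to A^k_{S_N}(X_N)$ is an isomorphism for $N\geq n+2(k-d)$, where $d=\dim X-\dim Y$. The constant $2(k-d)$ is optimal. The proof rests on a twisted stability theorem for the Chow groups of symmetric groups over an arbitrary field.
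\end{abstract}

\maketitle

\section*{Introduction}

Many morphisms which play the role of closed embeddings in intersection theory are embeddings only in the \'etale topology. This happens for the diagonal of a Deligne--Mumford stack, and for the normalization of a normal crossings divisor. Vistoli \cite{vistoli} and Kresch \cite{kresch1} constructed Gysin maps for such local embeddings by working on atlases. A global reduction to closed embeddings was found by A.~M.~Musta\c{t}\v{a} and A.~Musta\c{t}\v{a} \cite[Theorems 1.20 and 1.30]{mm1}. They consider a proper local embedding $g:Y\to X$ of Deligne--Mumford stacks, with $Y$ reduced and geometrically unibranch, and with $Y\to g(Y)$ equidimensional of constant generic degree. They construct an \'etale, surjective, universally closed morphism $X'\to X$ over which $Y$ becomes a disjoint union of closed substacks. This morphism is usually not separated, but it carries a probabilistic weight, which defines a push-forward. Thus $A_*(X)_\QQ$ is a direct summand of $A_*(X')_\QQ$.

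Rydh \cite{rydh} later factored every unramified morphism canonically as a closed embedding followed by an \'etale morphism. His \'etale envelope has a section, so it does not split $g$ unless $g$ is already split. A canonical splitting cover, compatible with base change, was constructed in \cite{mm2}. On the side of applications, the Chow rings and Chern classes of weighted blow-ups along closed embeddings are now known with integer coefficients \cite{ao}. It is therefore natural to ask whether the reduction of \cite{mm1} can be made without losing torsion. This article answers that question.

Let $g$ be any proper local embedding with at most $n$ points in each geometric fibre. For $N\geq n$ we use the cover $p:X_N\to X$ which labels the points of each fibre by distinct elements of $\{1,\dots,N\}$. The stack $X_n$ has the same recursive structure as the lift of \cite{mm2}, and we claim no novelty for its existence. What matters here is the action of the symmetric group $S_N$, and the freedom to take $N>n$. The action gives a probabilistic weight with no condition on $Y$, and shows that $n!$ is a denominator for the push-forward from $X_n$ (Theorem \ref{weight}). Example \ref{factorial} exhibits a class of order exactly $n!$ which vanishes on every flat cover splitting $g$. So the literal integral version of the theorem of \cite{mm1} is false.

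Our main result, Theorem \ref{main}, is that it becomes true in equivariant Chow groups, provided that there are enough spare labels. Let $X$ be of finite type over any field, with affine stabilizers; for example, $X$ may be any Deligne--Mumford stack of finite type. Put $d=\dim X-\dim Y$, and let $S_N$ act trivially on $X$. Then, with integer coefficients,
$$A^k_{S_N}(X)\longrightarrow A^k_{S_N}(X_N)\quad\text{is surjective, and is bijective for } N\geq n+2(k-d).$$
In this range the weighted push-forward lifts to an integral retraction $A^k_{S_N}(X_N)\to A^k(X)$, which respects products when $X$ is smooth (Corollary \ref{push}). Moreover,
$$A^k(X)\longrightarrow A^k_{S_N}(X_N)\quad\text{is injective for } N\geq n+2\bigl(k-\max(d,1)\bigr).$$
Over $[X_N/S_N]$ the morphism $g$ is a closed embedding followed by a finite \'etale cover. Integral questions about proper local embeddings are thereby reduced to these two cases. For every $k$ and $d$, both lower bounds on $N-n$ are optimal (Section \ref{sharp}). In particular the smallest lift $X_n$ does not suffice, and for $n\geq 2$ no value of $N$ works in all codimensions.

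Over a point of $X$, the morphism $[X_N/S_N]\to X\times BS_N$ is the map $BS_{N-m}\to BS_N$ which adds a fixed \'etale algebra of degree $m$. We prove that this map induces isomorphisms on Rost's cycle homology in a stable range. The topological models are Nakaoka's stability theorem \cite{nakaoka} and the Barratt--Priddy--Quillen theorem \cite{bp}; over $\CC$, the Chow groups of $BS_N$ were studied by Totaro \cite{totaro}. Our proof adapts Dold's transfer argument \cite{dold} and Arnold's stratification of polynomials by multiple roots \cite{arnold}. It adds points near infinity by an algebraic specialization, an idea related to the motivic stabilization maps of Horel and Palmer \cite{hp}.

Section 1 constructs the lifts and their weights, and determines the optimal denominator. Section 2 proves the stability theorem. Section 3 contains the main theorem and the examples showing that its range is optimal.

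\section{The labelled lift of a local embedding}

Stacks are Noetherian and algebraic in the sense of Artin, with separated diagonal. Whenever Chow groups appear, the stacks are of finite type over a field, and the coefficients are integers.

\subsection{The construction.}

A local embedding is a representable, unramified morphism of finite type. It is proper if and only if it is finite. Throughout, $g:Y\to X$ is a proper local embedding, $m(x)$ is the number of points in its geometric fibre over $x$, and $n\leq N$ are integers with $m(x)\leq n$ for all $x$.

\begin{definition}
For a scheme $T$ over $X$, let $X_N(T)$ be the set of locally constant maps $Y\times_XT\to\{1,\dots,N\}$ which are injective on each geometric fibre over $T$. We denote the structure morphism by $p:X_N\to X$. The group $S_N$ acts on $X_N$ by permuting the labels.
\end{definition}

By Nakayama's lemma, a finite unramified morphism with at most one point in each geometric fibre is a closed embedding. Hence an element of $X_N(T)$ is a decomposition $Y\times_XT=T_1\sqcup\dots\sqcup T_N$ in which each $T_i\to T$ is a closed embedding. We say that $T\to X$ \emph{splits} $g$ if such a decomposition exists for some $N$. Every morphism which splits $g$, including the cover $X'$ of \cite{mm1}, thus factors through some $X_N$. The formation of $X_N$ commutes with base change.

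\begin{proposition}\label{lift}
The morphism $p$ is representable, \'etale, of finite type, surjective and universally closed, and it is an isomorphism outside $g(Y)$. Moreover $Y\times_XX_N=Y_1\sqcup\dots\sqcup Y_N$, where each $Y_i$ is a closed substack of $X_N$, and each $Y_i\to Y$ is \'etale, surjective and universally closed.
\end{proposition}

\begin{proof}
The first three properties are local on $X$. We may therefore assume that $X$ is a scheme and that $Y$ is a finite disjoint union of closed subschemes $Z_a$ \cite[Tag 04HJ]{stacks}. Locally constant maps $Z_a\times_XT\to\{1,\dots,N\}$ are represented by $N$ copies of $X$ glued along $X\setminus Z_a$. In the fibre product of these schemes over $X$, the locus over $Z_a\cap Z_b$ where the two labels agree is closed. The complement of these loci, for $a\neq b$, is $X_N$.

The geometric fibre of $p$ over $x$ is the transitive $S_N$-set $S_N/S_{N-m(x)}$. So $p$ is surjective, and is an isomorphism where $m(x)=0$. If $C\subset X_N$ is closed, then $p^{-1}p(C)=\bigcup_{\tau\in S_N}\tau(C)$ is closed. As $p$ is open and surjective, $p(C)$ is closed. This argument applies after any base change.

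The $Y_i$ are given by the universal labelling. The diagonal of $Y\times_XY$ is open and closed, and its complement is a proper local embedding into $Y$ with at most $n-1$ points in each fibre. The morphism $Y_i\to Y$ is the lift of this local embedding with the $N-1$ labels different from $i$. The first part of the proof applies to it.
\end{proof}

\subsection{Weights and denominators.}

A \emph{probabilistic weight} of $p$ is a function $w$ on the points of $X_N$, with values in $[0,1]$ and sum $1$ on each geometric fibre, which has the following property. Let $R$ be a valuation ring with algebraically closed fraction field, let $\Spec R\to X$ be a morphism, and let $\xi$ be a lift of its generic point. Then $w(\xi)$ is the sum, over all lifts $\Spec R\to X_N$ extending $\xi$, of the weights at the closed point. This is \cite[Definition 1.27]{mm1}, normalized so as to allow $Y$ to dominate components of $X$. The weighted push-forward of an integral closed substack $V$ is
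$$p_*[V]=w(V)\deg(V/p(V))\,[p(V)].$$
We write $A^\circ_*$ for the groups of cycles modulo rational equivalence. For Deligne--Mumford stacks, $A^\circ_*\otimes\QQ$ are the Chow groups of \cite{vistoli}.

\begin{theorem}\label{weight}
The function $w(\xi)=(N-m(p(\xi)))!/N!$ is a probabilistic weight of $p$. The map $p_!:=N!\,p_*$ induces a homomorphism $A^\circ_*(X_N)\to A^\circ_*(X)$, and
$$p_!p^*=N!,\qquad p^*p_!=\sum_{\tau\in S_N}\tau^*.$$
In particular the kernel of $A^\circ_*(X)\to A^\circ_*(X_n)$ is killed by $n!$.
\end{theorem}

\begin{proof}
The function $w$ is the uniform probability measure on each geometric fibre. A valuation ring $R$ as above is strictly henselian, so the lifts of $\Spec R\to X$ correspond to the points of the closed fibre. Restriction to the generic point is then an equivariant map between two transitive $S_N$-sets. Such a map takes the uniform measure to the uniform measure.

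The morphism $S_N\times X_N\to X_N\times_XX_N$ is \'etale and surjective. By \'etale descent, $p^*$ identifies cycles on $X$ with invariant cycles on $X_N$. The same holds for the groups of rational equivalences, that is, the sums of the groups of non-zero rational functions on integral closed substacks. Since $p^*$ commutes with taking divisors, $(p^*)^{-1}\sum_\tau\tau^*$ is defined on cycles and preserves rational equivalence.

Let $V\subset X_N$ be an integral closed substack, and let $m$ be the value of $m(x)$ at the generic point of $p(V)$. The group $S_N$ permutes the components of $p^{-1}p(V)$ transitively, and the stabilizer of $V$ has order $(N-m)!\deg(V/p(V))$. Hence $\sum_\tau\tau^*[V]=p^*p_![V]$, and all the assertions follow.
\end{proof}

\begin{example}\label{factorial}
The denominator $n!$ cannot be improved, even for the normalization of a normal crossings divisor in a smooth variety. Let $G=S_n$. The torus $\mathbb G_m^G/\mathbb G_m$ has as its character group the augmentation ideal $I\subset\ZZ[G]$. Let $\tilde Z$ be the product of this torus with an open subset of a representation, on which $G$ acts freely and whose complement has codimension at least $2$. Put $Z=\tilde Z/G$. The kernel of $\Pic Z\to\Pic\tilde Z$ is $H^1(G,\cO(\tilde Z)^*)$, which has $H^1(G,I)=\ZZ/n!$ as a direct summand. Choose $\lambda\in A^1(Z)$ of order $n!$ in this kernel, and set
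$$X=\bigl(\tilde Z\times(\PP^1)^n\bigr)/S_n,\qquad Y=\bigl(\tilde Z\times\{0\}\times(\PP^1)^{n-1}\bigr)/S_{n-1}.$$
The point $(0,\dots,0)$ gives a section $\iota$ of the proper morphism $X\to Z$, so $\alpha=\iota_*\lambda$ has order $n!$. The preimage of $\iota(Z)$ in $X_N$ is a disjoint union of $\binom Nn$ copies of $\tilde Z$. Hence $p^*\alpha=0$ for all $N$.

If $f:T\to X$ is flat of constant relative dimension and splits $g$, it factors through a flat morphism to some $X_N$, and so $f^*\alpha=0$. An additive push-forward with $f_!f^*=c$ can therefore exist only if $n!$ divides $c$.
\end{example}

\section{Stability for the Chow groups of symmetric groups}

In this section $L$ is an arbitrary field, and schemes are separated and of finite type over $L$.

\subsection{Cycle complexes and specialization.}

For a scheme $T$ and an integer $j$, Rost's complex $C(T,j)$ has the term $\bigoplus_{\dim t=i}K^M_{i-j}(L(t))$ in degree $i$, where $K^M$ is Milnor $K$-theory \cite{rost}. Its homology in degree $j$ is $A_j(T)$. If $T$ has pure dimension, we write $C^q(T)=C(T,\dim T-q)$ and call $q$ the weight. This complex involves only points of codimension at most $q$, and it is zero for $q<0$. We use the following facts \cite[Sections 3, 4 and 8]{rost}.

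\begin{enumerate}
\item[(C1)] Flat pull-back and proper push-forward are functorial chain maps, and they satisfy base change. Pull-back to a vector bundle is a quasi-isomorphism.
\item[(C2)] A closed subset $Z\subset T$ gives a subcomplex $C(Z,j)$, with quotient $C(T\setminus Z,j)$.
\item[(C3)] Given $T\to B$, the dimension of the image of a point in $B$ defines a finite filtration of $C(T,j)$. Up to shifts, the associated graded complex is $\bigoplus_{b\in B}C(T_b,j-\dim b)$.
\end{enumerate}

We call an open subset of a vector bundle \emph{large} if in each fibre the codimension of its complement exceeds all the weights under consideration. Pull-back to a large open subset is a quasi-isomorphism by (C1).

A stack is \emph{basic} if it is the quotient of a quasi-affine scheme by some $GL_l$. A basic stack $U$ has an \emph{approximation}: a large open subset $U_0$ of a vector bundle, say of rank $r$, which is a quasi-projective scheme. We put
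$$H_i(U,j):=H_{i+r}\bigl(C(U_0,j+r)\bigr).$$
By the double fibration argument of \cite{totaro,eg}, these groups do not depend on $U_0$. They inherit flat pull-back, finite push-forward and base change from (C1).

\begin{definition}
A \emph{family} $\mu:T\dashrightarrow T'$ with parameters $u_1,\dots,u_m$ is a smooth morphism of constant relative dimension
$$\mu:\Omega\cap(T\times\Lambda)\longrightarrow T',$$
where $\Omega$ is an open neighbourhood of $T\times\{0\}$ in $T\times\AA^m$, and $\Lambda\subset\AA^m$ is open and dense.

Let $\Omega_l$ be the fibre of $\Omega$ over the generic point of $\AA^l=\{u_{l+1}=\dots=u_m=0\}$, so that $\Omega_0=T$. Let $\partial_l:C(\Omega_l)\to C(\Omega_{l-1})$ be the corresponding component of the differential of $C(\Omega)$. The \emph{specialization map} of $\mu$ is
$$\sigma_\mu:\ C(T')\xrightarrow{\ \mu^*\ }C(\Omega_m)\xrightarrow{\partial_m\{u_m\}}C(\Omega_{m-1})\longrightarrow\cdots\xrightarrow{\partial_1\{u_1\}}C(T).$$
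\end{definition}

Here $\{u_l\}$ is multiplication by the unit $u_l$, and we have omitted the index $j$. Both $\partial_l$ and $\{u_l\}$ anticommute with the differentials, so $\sigma_\mu$ is a chain map. It preserves the weight if $T$ and $T'$ have pure dimension.

\begin{lemma}\label{special}
Specialization maps have the following properties.
\begin{enumerate}
\item If $\mu(t,u)=\phi(t)$ for a smooth morphism $\phi$, then $\sigma_\mu=\phi^*$.
\item Suppose that $\mu$ lies over a family $\nu:S\dashrightarrow S'$, through smooth morphisms $\phi:T\to S$ and $\phi':T'\to S'$. Then $\sigma_\mu\phi'^*=\phi^*\sigma_\nu$. In particular $\sigma_\mu$ is unchanged when $\Omega$ or $\Lambda$ is shrunk.
\item Let $Z\subset T$ and $Z'\subset T'$ be closed, and suppose that $\mu(t,u)\in Z'$ exactly when $t\in Z$. Then $\sigma_\mu$ maps $C(Z')$ to $C(Z)$. On these subcomplexes and on their quotients it induces the specialization maps of the restricted families.
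\item Suppose that $\mu$ commutes with morphisms $T\to B$ and $T'\to B$. Then $\sigma_\mu$ preserves the filtrations \textup{(C3)}. On the summand of $b\in B$ it induces the specialization map of the family $T_b\dashrightarrow T'_b$ over $L(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the residue formula $\partial(\{u\}\xi)=\xi$ for a symbol $\xi$ independent of $u$. Parts (2) and (3) hold because boundary maps and multiplication by units commute with flat pull-back and with push-forward from closed subsets \cite[Section 4]{rost}.

For (4), write the factors of $\sigma_\mu$ as matrices indexed by points. An entry from $t$ to $t'$ vanishes unless the image of $t$ in $B$ specializes to that of $t'$. So $\sigma_\mu$ preserves the filtrations. On the graded complex, the only contributions come from chains of specializations $t_m,\dots,t_0$, with $t_l\in\Omega_l$, which lie over a single point $b$. The entries along such a chain can be computed in the fibre over $b$. The images of the $t_l$ in $\AA^m_{L(b)}$ are distinct, so the image of $t_l$ has dimension at least $l$. It lies in $\AA^l_{L(b)}$, and hence is its generic point. These are exactly the chains which define the specialization map over $L(b)$.
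\end{proof}

\subsection{Separable polynomials.}

\begin{notation}
Let $P_M\cong\AA^M$ be the space of monic polynomials of degree $M$. For a non-zero $D\in L[x]$, let $F_M(D)\subset P_M$ be the open set of separable polynomials prime to $D$. Both are empty for $M<0$.
\end{notation}

Fix a finite \'etale $L$-scheme $E$ of degree $m$, and put $N=M+m$. By choosing a basis, identify the space of functions on $E$ with $\AA^m$. For an invertible function $a$ put $\chi_a(x)=\Nm_{E/L}(x-a^{-1})$. Let $\Lambda$ be the dense open set where $a$ is invertible and $\chi_a\in F_m(D)$. For $f\in P_M$, the expression $a^Mf(a^{-1})$ is a polynomial in $a$ with constant term $1$. Therefore
$$\Omega=\{(f,a):\ \Nm_{E/L}(a^Mf(a^{-1}))\neq0\}$$
is a neighbourhood of $P_M\times\{0\}$. For $a\in\Lambda$, its defining condition says that $f$ is prime to $\chi_a$. The map $a\mapsto\chi_a$ is \'etale on $\Lambda$, and multiplication of coprime monic polynomials is \'etale. We obtain a family
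\begin{equation}\label{family}
\mu:P_M\dashrightarrow P_N,\qquad\mu(f,a)=f\chi_a,
\end{equation}
which restricts to a family $F_M(D)\dashrightarrow F_N(D)$. As $a$ tends to $0$, the new roots tend to infinity.

\begin{lemma}\label{polynomials}
If $M\geq2q$, then $\sigma_\mu:C^q(F_N(D))\to C^q(F_M(D))$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
We use induction on $q$, for all $L$, $E$, $D$ and $M$ at once. For $q<0$ both complexes vanish. Let $q\geq0$, so that $M\geq0$. The family (\ref{family}) lies over the constant family of $\Spec L$. By Lemma \ref{special}(1),(2) and (C1), the map $\sigma_\mu:C^q(P_N)\to C^q(P_M)$ is a quasi-isomorphism.

Write a monic polynomial as $f=hf_1$, where $f_1$ is the product of the factors $x-\zeta$ over the simple roots $\zeta$ of $f$ with $D(\zeta)\neq0$. Such roots are separable, so $h$ and $f_1$ are defined over the same field as $f$. They also deform with $f$, so the locus $\deg h\geq i$ is closed. Let $P_N^i\subset P_N$ be the reduced stratum where $\deg h=i$, and put $B_i=P_i^i$. A polynomial in $B_i$ has at most $i/2$ distinct roots which are not roots of $D$. Hence $\dim B_i\leq i/2$.

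Consider the scheme of pairs $(h,f_1)\in P_i\times P_{N-i}$ with $f_1$ separable and prime to $Dh$. Its multiplication map to $P_N$ is \'etale. Over $P_N^i$ each geometric fibre is a single point, so there the map is an isomorphism. Thus we have a morphism $P_N^i\to B_i$ whose fibre over $h$ is the $L(h)$-scheme $F_{N-i}(Dh)$. The same holds for $P_M$.

Multiplication by $\chi_a$ does not change $h$. By Lemma \ref{special}(3),(4), $\sigma_\mu$ preserves the filtration by $i$, refined by $\dim h$. Its graded pieces are the specialization maps
$$C^{q'}(F_{N-i}(Dh))\longrightarrow C^{q'}(F_{M-i}(Dh)),\qquad h\in B_i,\quad q'=q-i+\dim h\leq q-i/2.$$
For $i>0$ we have $q'<q$ and $M-i\geq2q'$, so these maps are quasi-isomorphisms by induction. This includes the case $i>M$, where $q'<0$. The only remaining piece is the one with $i=0$, which must then be a quasi-isomorphism as well.
\end{proof}

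\subsection{Adding an \'etale cover.}

We regard $BS_N$ as the stack of finite \'etale covers of degree $N$, with universal cover $V_N$. If $E\to U$ is finite \'etale of degree $m$ and $N=M+m$ with $M\geq0$, then $V\mapsto V\sqcup E$ defines a morphism
$$\rho_E:U\times BS_M\longrightarrow U\times BS_N.$$
It is finite \'etale, since its fibre over a cover $V$ is the scheme of embeddings $E\hookrightarrow V$.

\begin{proposition}\label{stability}
Let $U$ be a basic stack. Then
$$\rho_E^*:H_*(U\times BS_N,j)\longrightarrow H_*(U\times BS_M,j)$$
is surjective. It is bijective if $M\geq2(\dim U-j)$.
\end{proposition}

\begin{proof}
\emph{Surjectivity.} For a finite \'etale cover $V$, let $V^{[i]}$ be the finite \'etale cover which parametrizes its subsets of cardinality $i$. Let $\beta\in H_*(U\times BS_i,j)$, and let $V$ be a cover of $U\times BS_M$ or of $U\times BS_N$. Pull $\beta$ back along the tautological \'etale morphism $V^{[i]}\to U\times BS_i$, and push it forward to the base of $V$. We denote the result by $\beta\langle V\rangle$. Base change and the decomposition $(V\sqcup E)^{[i]}=\bigsqcup_lV^{[i-l]}\times E^{[l]}$ give
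$$\rho_E^*\bigl(\beta\langle V_N\rangle\bigr)=\beta\langle V_M\sqcup E\rangle=\beta\langle V_M\rangle+\sum_{l=1}^i\beta_l\langle V_M\rangle.$$
Here $\beta_l\in H_*(U\times BS_{i-l},j)$ is obtained by pulling $\beta$ back along the union map $E^{[l]}\times BS_{i-l}\to U\times BS_i$, and then pushing forward along $E^{[l]}\to U$. By induction on $i$, every class $\beta\langle V_M\rangle$ lies in the image of $\rho_E^*$. For $i=M$ this class is $\beta$ itself.

\emph{Reduction to a field.} Choose approximations $U_0\to U$ and $Q'\to BS_N$. Then $U_0\times Q'$ and its preimage under $\rho_E$ are approximations of our two stacks. Filter their complexes over $U_0$ by (C3). The graded pieces have weights at most $\dim U-j$. So it suffices to prove the following for every field $L$ and every finite \'etale $L$-scheme $E$: if $Q=Q'\times_{BS_N}BS_M$ and $M\geq2q$, then the pull-back $C^q(Q')\to C^q(Q)$ is a quasi-isomorphism.

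\emph{The case of a field.} The stack $\cV_N=[\AA^N/S_N]$ parametrizes pairs $(V,z)$, where $V$ is an \'etale cover of degree $N$ and $z$ is a function on $V$. The schemes
$$T'=\cV_N\times_{BS_N}Q',\qquad T=\cV_M\times_{BS_M}Q$$
are vector bundles over $Q'$ and $Q$. Define a family $\mu:T\dashrightarrow T'$ by
$$\bigl((V,z),a\bigr)\longmapsto\bigl(V\sqcup E,(z,a^{-1})\bigr).$$
Its domain is pulled back from that of (\ref{family}), with $D=1$, by the characteristic polynomial of $z$. It is \'etale because $T\times\AA^m=T'\times_{Q'}Q$, and it lies over the constant family $Q\to Q'$. By Lemma \ref{special}(1),(2) and (C1), it remains to show that $\sigma_\mu:C^q(T')\to C^q(T)$ is a quasi-isomorphism.

Call a geometric point of $V$ simple if the value of $z$ there is taken nowhere else in the same fibre. Let $\cV_N^i$ be the reduced stratum with exactly $i$ non-simple points, and let $\cR_i=\cV_i^i$. The stack $\cR_i$ is basic, of dimension at most $i/2$. For $(V_0,z_0)\in\cV_i$, let $h$ be the characteristic polynomial of $z_0$. The morphism
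$$\bigl((V_0,z_0),f_1\bigr)\longmapsto\bigl(V_0\sqcup\{f_1=0\},(z_0,x)\bigr)\in\cV_N,\qquad f_1\in F_{N-i}(h),$$
is representable and \'etale, and has a single point in each geometric fibre over $\cV_N^i$. As before, we obtain a morphism $\cV_N^i\to\cR_i$ with fibres $F_{N-i}(h)$, and likewise for $\cV_M$.

Let $T'_i\subset T'$ and $T_i\subset T$ be the corresponding strata. The family $\mu$ adds only simple points. It therefore preserves the strata and commutes with their morphisms to $\cR_i$. By Lemma \ref{special}(3) we may treat each stratum separately. By Lemma \ref{special}(2) we may pull it back along an approximation $R_i\to\cR_i$, of relative dimension $r$. By Lemma \ref{special}(4) we may then treat the fibres over each point $b\in R_i$ separately. The weight on these fibres is
$$q'=q-(i+r-\dim b)\leq q-i/2.$$
The two fibres are large open subsets of vector bundles over $F_{N-i}(h)$ and $F_{M-i}(h)$, and $\mu$ lies over the family (\ref{family}) for the field $L(b)$. Since $M-i\geq2q'$, Lemma \ref{polynomials} and Lemma \ref{special}(2) complete the proof.
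\end{proof}

\section{The integral push-forward}

From now on $X$ is of finite type over a field and has affine stabilizers.

\subsection{Equivariant Chow groups of the lift.}

We write $A_*$ for Kresch's integral Chow groups. They agree with $A^\circ_*$ for algebraic spaces, and they agree with $A^\circ_*$ after tensoring with $\QQ$ for Deligne--Mumford stacks. For a basic stack $U$ we have $A_j(U)=H_j(U,j)$ \cite[Theorem 2.1.12]{kresch2}. We need two further results.

First, a reduced stack of finite type with affine stabilizers has a dense open substack which is basic \cite[Proposition 2.6]{hr}. Second, if $\iota:Z\to X$ is a closed substack whose complement $U$ is basic, there is an exact sequence
\begin{equation}\label{excision}
H_{j+1}(U,j)\xrightarrow{\ \delta\ }A_j(Z)\xrightarrow{\ \iota_*\ }A_j(X)\longrightarrow A_j(U)\longrightarrow0
\end{equation}
\cite[Proposition 4.2.1]{kresch2}. The map $\delta$ is defined by extending a vector bundle on $U$ over a projective modification of $X$ and taking the boundary of a cycle. So (\ref{excision}) commutes with representable \'etale pull-back.

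\begin{notation}
Put $\cX=[X_N/S_N]$, and let $\rho:\cX\to X\times BS_N$ be the representable \'etale morphism induced by $p$. We write
$$A^k(X)=A_j(X),\qquad A^k_{S_N}(X)=A_j(X\times BS_N),\qquad A^k_{S_N}(X_N)=A_j(\cX),$$
where $j=\dim X-k$. Let $d=\dim X-\dim Y$.
\end{notation}

An element of $X_N(T)$ is a closed embedding of $Y\times_XT$ in the trivial cover of $T$ of degree $N$. Hence $\cX$ parametrizes \'etale covers $V\to T$ of degree $N$ together with a closed embedding $Y\times_XT\hookrightarrow V$ over $T$. In particular, the pull-back of $g$ to $\cX$ is a closed embedding followed by a finite \'etale cover.

\begin{theorem}\label{main}
Let $g:Y\to X$ be a proper local embedding with at most $n$ points in each geometric fibre, and let $N\geq n$.
\begin{enumerate}
\item The map $\rho^*:A^k_{S_N}(X)\to A^k_{S_N}(X_N)$ is surjective for all $k$.
\item It is bijective if $N\geq n+2(k-d)$.
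\item The pull-back $A^k(X)\to A^k_{S_N}(X_N)$ is injective if $N\geq n+2(k-\max(d,1))$.
\end{enumerate}
\end{theorem}

\begin{proof}
We index by the dimension $j$. The hypothesis of (2) then reads
\begin{equation}\label{range}
N-n\geq2(\dim Y-j),
\end{equation}
and it persists when $X$ is replaced by a closed substack and $Y$ by its preimage. We prove (1) and (2) by Noetherian induction on $X$.

We may assume that $X$ is reduced. By generic flatness there is a dense, basic open substack $U\subset X$ over which $g$ is finite \'etale. Let $Z$ be its complement. Consider a connected component of $U$, and let $E$ be the restriction of $Y$ to it, of degree $m$. An embedding of $E$ in an \'etale cover is open and closed. Passing to its complement identifies $\rho$, over this component, with the morphism $\rho_E$ for $M=N-m$. In particular $\cX_U$ is basic. The sequences (\ref{excision}) form a commutative diagram
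$$\minCDarrowwidth14pt\begin{CD}
H_{j+1}(U\times BS_N,j)@>\delta>>A_j(Z\times BS_N)@>>>A_j(X\times BS_N)@>>>A_j(U\times BS_N)\\
@VVV@VVV@VV{\rho^*}V@VVV\\
H_{j+1}(\cX_U,j)@>\delta>>A_j(\cX_Z)@>>>A_j(\cX)@>>>A_j(\cX_U)
\end{CD}$$
with exact rows, in which the last horizontal maps are surjective.

The two outer vertical maps are surjective by Proposition \ref{stability}, and the second is surjective by induction. This proves (1).

Now assume (\ref{range}). Over a component of $U$ with $m=0$, the morphism $\rho$ is an isomorphism. A component with $m>0$ has dimension at most $\dim Y$, and $N-m\geq N-n$, so the second assertion of Proposition \ref{stability} applies to it. Thus the outer vertical maps are bijective. The second one is bijective by induction, and the five lemma gives (2).

For $\alpha\in A_j(X)$, write $\alpha\times1$ for its pull-back to $X\times BS_N$. The trivial cover gives a finite \'etale section $e:X\to X\times BS_N$, and $e^*(\alpha\times1)=\alpha$. For $d\geq1$, part (3) therefore follows from (2).

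For $d=0$ the hypothesis of (3) is $N-n\geq2(\dim X-1-j)$. It implies that (2) holds over $Z$. Suppose that $\rho^*(\alpha\times1)=0$. The morphism $\cX_U\to U$ has a finite \'etale section, so $\alpha$ vanishes on $U$, and $\alpha=\iota_*\beta$ for some $\beta\in A_j(Z)$. By exactness of the lower row, $\rho^*(\beta\times1)$ lies in the image of $\delta$. As the first vertical map is surjective, it equals $\rho^*\delta\gamma$ for some $\gamma\in H_{j+1}(U\times BS_N,j)$. The second vertical map is injective, so $\beta\times1=\delta\gamma$. Hence $\alpha\times1=0$, and $\alpha=0$.
\end{proof}

\begin{corollary}\label{push}
For $N\geq n+2(k-d)$, the homomorphism
$$p^\ZZ_*:=e^*\circ(\rho^*)^{-1}:\ A^k_{S_N}(X_N)\longrightarrow A^k(X)$$
is a left inverse of the pull-back. If $X$ is smooth of pure dimension, it respects products in this range. If $X$ is Deligne--Mumford and $\bar\alpha\in A^k(X_N)$ is the class underlying an equivariant class $\alpha$, then the image of $p^\ZZ_*\alpha$ in $A^k(X)_\QQ$ is the weighted push-forward $p_*\bar\alpha$.
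\end{corollary}

\begin{proof}
The first assertion follows from $e^*(\alpha\times1)=\alpha$. The second holds because $e^*$ and $\rho^*$ are ring homomorphisms. The base change of $\rho$ along $e$ is $p$, so $\bar\alpha=p^*p^\ZZ_*\alpha$. Now apply $p_*$ and Theorem \ref{weight}.
\end{proof}

\begin{example}
Let $g$ be the normalization of a normal crossings divisor $D$ in a smooth, connected stack $X$. On $X_N$, the cokernels of the equivariant injections
$$p^*T_X(-\log D)\to p^*T_X\qquad\text{and}\qquad\cO^N\to\textstyle\bigoplus_i\cO(Y_i)$$
are both $\bigoplus_i\cO_{Y_i}(Y_i)$. The fibre product of the two targets over this sheaf is a vector bundle. It is an extension of $p^*T_X$ by $\cO^N$, and also of $\bigoplus_i\cO(Y_i)$ by $p^*T_X(-\log D)$. The permutation bundle $\cO^N$ comes from $BS_N$, so $p^\ZZ_*c(\cO^N)=1$. In codimensions $k$ with $N\geq n+2k-2$ we obtain the integral identity
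$$c(T_X)=c\bigl(T_X(-\log D)\bigr)\cdot p^\ZZ_*\,c\Bigl(\bigoplus_{i=1}^N\cO(Y_i)\Bigr).$$
\end{example}

\begin{remark}
Let $\tilde X\to X$ be a weighted blow-up along a local embedding of smooth stacks with transverse branches, as in \cite[Section 2]{mm1}. Then $\tilde X\times_XX_N$ is the fibre product of the weighted blow-ups of $X_N$ along the closed substacks $Y_i$. It is also the labelled lift of $Y\times_X\tilde X\to\tilde X$. By Corollary \ref{push}, its equivariant Chern classes for large $N$ determine the integral Chern classes of $\tilde X$.
\end{remark}

\subsection{The range is optimal.}\label{sharp}

In this subsection we work over $\CC$. Let $V$ be a finite \'etale cover of a smooth basic stack. Let $V^{\langle h\rangle}$ be the finite \'etale cover which parametrizes sets of $h$ disjoint unordered pairs of points in a fibre of $V$. On it, let $\cS$ be the bundle of rank $h$ formed by the functions on the union of the pairs which sum to zero on each pair. Define $\theta_h(V)$ as the push-forward of $c_h(\cS)$, and put $\theta=\sum_{h\geq0}\theta_h$. These classes commute with pull-back.

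\begin{lemma}\label{theta}
We have $\theta_0=1$, and $\theta_h(V)=0$ if $\deg V<2h$. A double cover with anti-invariant line bundle $\mathcal L$ has $\theta=1+c_1(\mathcal L)$. Moreover $\theta(V\sqcup V')=\theta(V)\theta(V')$.
\end{lemma}

\begin{proof}
Only the last assertion needs an argument. Call a pair mixed if it meets both $V$ and $V'$. Consider the function which is $1$ at the points of mixed pairs lying in $V$, is $-1$ at those lying in $V'$, and is $0$ elsewhere. It is a nowhere vanishing section of $\cS$ on the open and closed locus where some pair is mixed. So $c_h(\cS)=0$ there. The rest of $(V\sqcup V')^{\langle h\rangle}$ is $\bigsqcup_{a+b=h}V^{\langle a\rangle}\times V'^{\langle b\rangle}$, where $\cS$ is the direct sum of the two corresponding bundles.
\end{proof}

\begin{proposition}\label{optimal}
Let $d\geq1$ and $h=\sum_{i=1}^t(2^{s_i}-1)$, where $s_i\geq1$ and $2\leq2t\leq n$. There is a proper local embedding $Y\to X$ of smooth quasi-projective schemes, of codimension $d$ and of degree $n$ onto its image, with the following property. Some non-zero class in $A^{h+d}(X)$ vanishes in $A^{h+d}_{S_N}(X_N)$ whenever $n\leq N<n+2h$.
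\end{proposition}

\begin{proof}
Let $G_i=(\ZZ/2)^{s_i}$, and let $Z$ be an approximation of the classifying stack of $\prod_iG_i$. In degrees at most $h$, the ring $A^*(Z)$ is $\ZZ[x_1,\dots,x_s]/(2x_1,\dots,2x_s)$, where $s=\sum s_i$ \cite{totaro}. A character $v_i$ of $G_i$ defines a double cover $E_{v_i}\to Z$, with $\theta(E_{v_i})=1+\lambda(v_i)$. The map $\lambda$ is additive and injective.

Choose a non-trivial homomorphism $\epsilon_i$ from the character group of $G_i$ to $\{\pm1\}$. We claim that
\begin{equation}\label{dickson}
\sum_{v_i}\frac{\epsilon_i(v_i)}{1+\lambda(v_i)}=\Delta_i+(\text{terms of higher degree}),\qquad\Delta_i=\prod_{v_i\neq0}\lambda(v_i).
\end{equation}
The constant term of the sum is zero, and its other terms can be computed modulo $2$. There the polynomial $\Phi(y)=\prod_{v_i}(y+\lambda(v_i))$ is additive, since its roots form a group. Its derivative is thus the constant $\Delta_i$, and the sum equals $\Phi'(1)/\Phi(1)$. This proves the claim. The product $\Delta=\prod_i\Delta_i$ is a non-zero element of $A^h(Z)$.

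For $v=(v_1,\dots,v_t)$ put $\epsilon_v=\prod_i\epsilon_i(v_i)$. Let $E_v$ be the disjoint union of the $E_{v_i}$ and of $n-2t$ copies of $Z$. By Lemma \ref{theta} and (\ref{dickson}), the lowest term of $\sum_v\epsilon_v\theta(E_v)^{-1}$ is $\Delta$. Choose distinct points $y_v\in\PP^d$, and set
$$X=Z\times\PP^d,\qquad Y=\bigsqcup_vE_v\times\{y_v\},\qquad\alpha=\Delta\times[\mathrm{point}]\in A^{h+d}(X).$$
The class $\alpha$ is not zero, as it pushes forward to $\Delta$.

Let $\Theta_v\in A^h(Z\times BS_N)$ be the term of degree $h$ in $\theta(V_N)\theta(E_v)^{-1}$. Then $\sum_v\epsilon_v\Theta_v=\Delta\times1$. The points $y_v$ are rationally equivalent, so
$$\alpha\times1=\sum_v\epsilon_v\,\Theta_v\times[y_v]\quad\text{in }A^{h+d}_{S_N}(X).$$
Over $Z\times\{y_v\}$ the morphism $\rho$ is $\rho_{E_v}$, which pulls $V_N$ back to $V_{N-n}\sqcup E_v$. Hence $\rho_{E_v}^*\Theta_v=\theta_h(V_{N-n})$, and this is zero when $N-n<2h$. It follows that $\rho^*(\alpha\times1)=0$.
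\end{proof}

Taking all $s_i=1$, the proposition applies to every $h\geq1$ and every $n\geq2h$. So for $d\geq1$ and $k>d$, the bound $N-n\geq2(k-d)$ in Theorem \ref{main}(2),(3) cannot be lowered. For $k\leq d$ the theorem already covers all $N\geq n$. Taking $t=1$, we see that for each fixed $n\geq2$ the bound is sharp for infinitely many $k$. We do not determine the best bound for the remaining individual pairs $(n,k)$.

The bounds for $d=0$ are optimal as well. For (3), take the example with $d=1$, and add a disjoint copy of $X$ to both $X$ and $Y$. For (2), let $X$ be a point, let $Y$ consist of $n\geq1$ points, and let $N=n+2k-1$ with $k\geq1$. Then $\rho^*$ is the restriction $A^k(BS_N)\to A^k(BS_{2k-1})$, and it kills $\theta_k(V_N)$ by Lemma \ref{theta}. This class is not zero, since it restricts to $x_1\cdots x_k$ on the subgroup generated by $k$ disjoint transpositions.

\end{document}
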